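# Vanishing theorems and Bott vanishing on the moduli space of pointed rational curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that $H^q(\overline M_{0,n},\Omega^p\otimes L)=0$ for all $n$, all $p$ and all $q>0$, whenever $L$ is the log canonical bundle twisted by a nef line bundle. It follows that $\overline M_{0,n}$ satisfies Bott vanishing for $n\le 8$, and for every $n$ if Fulton's conjecture on the nef cone is true. A logarithmic form of Bott vanishing turns out to be equivalent to that conjecture.

*AMS classification:* 14F17, 14H10. *Keywords:* vanishing theorems, moduli of curves.

## Introduction

Let $X$ be a smooth complex projective variety. One says that $X$ satisfies *Bott vanishing* if $H^q(X,\Omega^p_X\otimes L)=0$ for every ample line bundle $L$, every $p$ and every $q>0$. Toric varieties have this property [BTLM]. Answering a question of Achinger, Witaszek and Zdanowicz, Totaro [To] found the first rationally connected example that is not toric: the quintic del Pezzo surface $\overline M_{0,5}$. This raises the following question.

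**Question.** *Does the moduli space $X_n=\overline M_{0,n}$ of stable $n$-pointed rational curves satisfy Bott vanishing?*

Let $B$ be the boundary of $X_n$ and put $\kappa=K+B$. The main result of this article holds for every $n$.

**Theorem 1.** *Let $N$ be a nef line bundle on $X_n$ and $L=\kappa+N$. Then $H^q(X_n,\Omega^p\otimes L)=0$ for all $p$ and all $q>0$. More generally, let $0\le E\le D\le B$ be reduced divisors, and suppose that $E=0$ or that $N$ is ample. Then*
$$H^q(X_n,\Omega^p(\log D)(-E)\otimes L)=0\qquad(q>0).$$

The one-dimensional boundary strata of $X_n$ are called *F-curves*. A conjecture attributed to Fulton [KM, GKM] describes the nef cone.

**Conjecture $(F_n)$.** *A divisor class on $X_n$ with nonnegative degree on every F-curve is nef.*

**Theorem 2.** *If $(F_n)$ holds, then $X_n$ satisfies Bott vanishing. In particular, $X_n$ satisfies Bott vanishing for $n\le8$.*

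For $n\ge 9$ my answer to the question is therefore conditional. Theorem 3 shows that the logarithmic statement cannot be obtained without Fulton's conjecture: its validity for the ample bundles of degree at least $2$ on all F-curves is equivalent to the conjecture.

To my knowledge, no case $n\geq 6$ of the question was known. Torres [Tr] proved Bott vanishing for the quotients $(\mathbb P^1)^n/\!/PGL_2$ without strictly semistable points. These are birational contractions of $X_n$, and for $n\ge6$ none of them is $X_n$. The closest vanishing theorem is that of Hacking [Ha], who, following Kapranov, computed the cohomology of $T(-\log B)$ on the universal curve. In genus zero his result is Serre dual to the case $p=1$, $N=0$ of Proposition 2 below. I extend it to all tensor powers by Viehweg's fibre product method [Vi]. The corresponding curvature property of the Weil–Petersson metric is due to Liu, Sun and Yau [LSY].

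The remaining difficulty is to pass from logarithmic forms to regular ones. The usual filtration by boundary strata is not enough, since its quotients twisted by $\kappa$ do have higher cohomology. I replace it by a filtration indexed by two-coloured trees, all of whose quotients become acyclic.

## 1. Line bundles on $\overline M_{0,n}$

### 1.1. Description of the strata

I use additive and tensor notation for line bundles interchangeably. A sheaf is *acyclic* if it has no cohomology in positive degree. The following facts are in [Kn] and [Ke].

The variety $X_n$ is smooth of dimension $n-3$, and $X_n\setminus B$ is open in $(\mathbb C^*)^{n-3}$. The divisor $B$ has simple normal crossings. Its components $D_I=D_{I^c}$ are indexed by the subsets $I\subset\{1,\dots,n\}$ with $2\le |I|\le n-2$. For distinct $i,j,k,l$, the class of
$$\sum_{i,j\in I,\ k,l\notin I}D_I \tag{1}$$
does not change when $i,j,k,l$ are permuted.

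A *stratum* is a nonempty intersection of components of $B$, including $X_n$ itself. The strata are indexed by the stable trees $T$ with $n$ labelled legs, and
$$S_T=\prod_v X_v,\qquad X_v=X_{n(v)},$$
where $v$ runs over the vertices and $n(v)\geq 3$ is the valence. The components of $B$ not containing $S=S_T$ cut out on it the divisor $B_S=\sum_v \mathrm{pr}_v^*B_v$, where $B_v$ is the boundary of $X_v$. A component of $\mathrm{pr}_v^*B_v$ is obtained by splitting $v$ into two adjacent vertices.

Since $H^1(X_v,\mathcal O)=0$, every line bundle on $S_T$ is an external product. By adjunction,
$$(\kappa+N)|_{S_T}=\boxtimes_v(\kappa_v+N_v). \tag{2}$$
The $N_v$ are nef if $N$ is nef, and ample if $N$ is ample.

### 1.2. Adjoint line bundles

By [KM, §3], the class $\kappa$ is ample, and
$$\kappa\equiv\sum_{\{I,I^c\}}\frac{(|I|-1)(n-|I|-1)}{n-1}\,D_I . \tag{3}$$
On $X_4=\mathbb P^1$ it has degree $-2+3=1$. So by (2),
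$$\kappa\cdot C=1\quad\text{for every F-curve } C. \tag{4}$$

Recall the Kawamata–Viehweg theorem [La, 9.1.18]. Let $Y$ be smooth and projective, and let $\Delta$ be a $\mathbb Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. If $M$ is a line bundle such that $M-\Delta$ is nef and big, then $K_Y+M$ is acyclic.

**Lemma 1.** *If $N$ is nef, then $\kappa+N$ is acyclic.*

**Proof.** Let $A$ be the right-hand side of (3). All its coefficients are positive. For small rational $\varepsilon>0$, the divisor $\Delta=B-\varepsilon A$ has coefficients in $(0,1)$, and $B+N-\Delta\equiv N+\varepsilon\kappa$ is ample. ∎

## 2. A filtration of the sheaf of differential forms

For a simple normal crossing divisor $E$ on a smooth variety $Y$, put
$$\Omega^p_{Y,E}=\Omega^p_Y(\log E)(-E).$$
This is the sheaf of regular $p$-forms whose pull-back to each component of $E$ is zero. I first recall the usual filtration.

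**Lemma 2.** *Let $Y$ be a stratum and let $0\le E\le D\le B_Y$ be reduced divisors.*

1. *The sheaf $\Omega^p_{Y,E}$ has a finite filtration whose quotients are the $\Omega^p_{S,B_S}$, one for each stratum $S\subset Y$ not contained in $E$.*
2. *The sheaf $\Omega^p_Y(\log D)(-E)$ has a finite filtration with quotients of the form $\Omega^j_{S,E|_S}$, where $S\subset Y$ is a stratum not contained in $E$.*

**Proof.** I use the exact sequences of [EV, 2.3]. If $Z$ is a component of $B_Y-E$, restriction gives
$$0\to\Omega^p_{Y,E+Z}\to\Omega^p_{Y,E}\to\Omega^p_{Z,E|_Z}\to0 .$$
The first assertion follows by induction on $\dim Y$ and on the number of components of $B_Y-E$.

If $Z$ is a component of $D-E$ and $D'=D-Z$, the residue gives
$$0\to\Omega^p_Y(\log D')(-E)\to\Omega^p_Y(\log D)(-E)\to\Omega^{p-1}_Z(\log D'|_Z)(-E|_Z)\to0 .$$
The second assertion follows in the same way. ∎

Write $\Omega^\bullet=\bigoplus_{p\ge0}\Omega^p$ and $\Omega^+=\bigoplus_{p\ge1}\Omega^p$.

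**Definition.** A *coloured tree* $\tau$ is a stable tree $T$ each of whose vertices is white or black. Its *weight* is
$$w(\tau)=\sum_{v\text{ white}}\dim X_v .$$
It is *reduced* if no edge joins two black vertices. Contracting all such edges gives a reduced tree $\bar\tau$ of the same weight.

To $\tau$ I attach three vector bundles $G_\tau\subset H_\tau\subset Q_\tau$ on $S_T$, viewed as sheaves on $X_n$. Each is an external product over the vertices, with the following factors.

| | $v$ white | $v$ black |
|---|---|---|
| $Q_\tau$ | $\Omega^+_{X_v}$ | $\mathcal O_{X_v}$ |
| $H_\tau$ | $\Omega^+_{X_v,B_v}$ | $\mathcal O_{X_v}$ |
| $G_\tau$ | $\Omega^+_{X_v,B_v}$ | $\mathcal O_{X_v}(-B_v)$ |

**Proposition 1.** *The sheaf $\Omega^\bullet_{X_n}$ has a filtration $F^0\supset F^1\supset\dots\supset F^{n-2}=0$ such that*
$$F^w/F^{w+1}\simeq\bigoplus_{\tau\text{ reduced},\ w(\tau)=w}H_\tau .$$

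**Proof.** For $S=S_T$ we have
$$\Omega^\bullet_{S}=\bigoplus_\tau Q_\tau,\qquad \Omega^\bullet_{S,B_S}=\bigoplus_\tau G_\tau, \tag{5}$$
where $\tau$ runs over the colourings of $T$. Let $r_\tau:\Omega^\bullet_{X_n}\to Q_\tau$ be the pull-back to $S_T$ followed by the projection. Define
$$F^w=\bigcap_{w(\sigma)<w}\ker r_\sigma ,$$
where $\sigma$ runs over all coloured trees, reduced or not. Then $F^0=\Omega^\bullet_{X_n}$. The two colourings of the one-vertex tree have weights $0$ and $n-3$, so $F^{n-2}=0$.

The stratum of $\sigma$ is obtained from that of $\bar\sigma$ by replacing each black factor by one of its strata. Pull-back preserves the degree of a form along each factor, so $r_\sigma(\alpha)$ is the restriction of $r_{\bar\sigma}(\alpha)$. Hence $F^{w+1}$ is the common kernel, on $F^w$, of the $r_\tau$ with $\tau$ reduced of weight $w$.

Let $\alpha$ be a local section of $F^w$ and let $w(\tau)=w$. I claim that $r_\tau(\alpha)$ lies in $H_\tau$. We must check that, for each white vertex $v$, its pull-back to each component of $\mathrm{pr}_v^*B_v$ vanishes. Such a component splits $v$ into $v'$ and $v''$, with
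$$\dim X_{v'}+\dim X_{v''}=\dim X_v-1 .$$
The pull-back is the sum of three terms $r_\sigma(\alpha)$, where $\sigma$ keeps the colours of the other vertices and $v',v''$ are not both black. These $\sigma$ have weight at most $w-1$, so the three terms vanish.

We thus obtain injections
$$F^w/F^{w+1}\hookrightarrow\bigoplus_{\tau\text{ reduced},\ w(\tau)=w}H_\tau . \tag{6}$$
To see that they are onto, let $P$ denote the Hilbert polynomial for a fixed polarization of $X_n$. By Lemma 2(1) and (5),
$$P(\Omega^\bullet_{X_n})=\sum_\sigma P(G_\sigma).$$
Let $\tau$ be reduced. Choosing a stratum in each of its black factors amounts to choosing a coloured tree $\sigma$ with $\bar\sigma=\tau$. So Lemma 2(1), applied with $p=0$ to the black factors, gives
$$P(H_\tau)=\sum_{\bar\sigma=\tau}P(G_\sigma).$$
Therefore the Hilbert polynomials of the cokernels in (6) add up to zero. A nonzero coherent sheaf has a Hilbert polynomial with positive leading coefficient, so all these cokernels vanish. ∎

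## 3. A vanishing theorem for tensor powers of the logarithmic cotangent bundle

Let $n\geq 4$ and $X=X_n$. Let $\pi:U=X_{n+1}\to X$ be the universal curve, $\Sigma$ the sum of its $n$ sections, and $\psi=\omega_\pi(\Sigma)$. I need two classical facts.

* The Kodaira–Spencer map identifies $\Omega^1_X(\log B)$ with $\pi_*(\omega_\pi\otimes\psi)$; see [Ha].
* There is a birational morphism $U\to\mathbb P^{n-2}$ under which $\mathcal O(1)$ pulls back to $\psi$ [Ka].

**Proposition 2.** *If $N$ is nef and $p\ge1$, then $K_X\otimes\Omega^1_X(\log B)^{\otimes p}\otimes N$ is acyclic. So is $K_X\otimes S_\lambda\Omega^1_X(\log B)\otimes N$ for every nonzero partition $\lambda$, and in particular $K_X\otimes\Omega^p_X(\log B)\otimes N$.*

**Proof.** Schur powers are direct summands of tensor powers, so it suffices to prove the first assertion.

Let $f:W\to X$ be the $p$-fold fibre product of $U$ over $X$, with projections $\mathrm{pr}_i:W\to U$. The morphism $f$ is flat and Gorenstein, with smooth connected generic fibre. So $W$ is integral and Gorenstein, and
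$$K_W=f^*K_X+\sum_i\mathrm{pr}_i^*\omega_\pi .$$

The smoothing parameters $t_j$ of the nodes of a fibre of $\pi$ are part of a system of local coordinates on $X$. Near the $j$-th node, $U$ has equation $xy=t_j$. Thus $W$ is analytically locally the product of a smooth variety and of varieties
$$\{x_1y_1=x_2y_2=\dots=x_ky_k\}\subset\mathbb C^{2k}.$$
These are toric. They are complete intersections, smooth in codimension one, hence normal. So $W$ has rational singularities, and a resolution $\rho:W'\to W$ satisfies $R\rho_*K_{W'}=K_W$.

The bundle $\sum_i\mathrm{pr}_i^*\psi$ is the pull-back of $\mathcal O(1,\dots,1)$ by a morphism $W\to(\mathbb P^{n-2})^p$. This morphism is injective on the dense open set where all $p$ points lie in the locus on which $U\to\mathbb P^{n-2}$ is an isomorphism. Therefore
$$M=\sum_i\mathrm{pr}_i^*\psi+f^*N$$
is nef and big. The Kawamata–Viehweg theorem on $W'$ shows that $K_W+M$ is acyclic.

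Since $\psi$ is ample on the fibres of $\pi$, Serre duality gives $R^1\pi_*(\omega_\pi\otimes\psi)=0$. The relative Künneth formula and the projection formula then give
$$Rf_*(K_W+M)=K_X\otimes\Omega^1_X(\log B)^{\otimes p}\otimes N ,$$
which proves the proposition. ∎

We can now combine Lemma 1 with Propositions 1 and 2.

**Proof of Theorem 1.** Let $\tau$ be a coloured tree. By (2), the sheaf $H_\tau\otimes L$ is an external product. At a black vertex its factor is $\kappa_v+N_v$, which is acyclic by Lemma 1. At a white vertex its factor is
$$\Omega^+_{X_v,B_v}\otimes(\kappa_v+N_v)=\bigoplus_{j\ge1}K_{X_v}\otimes\Omega^j_{X_v}(\log B_v)\otimes N_v .$$
This is zero if $n(v)=3$, and acyclic by Proposition 2 otherwise. By the Künneth formula, $H_\tau\otimes L$ is acyclic. By Proposition 1, so is $\Omega^\bullet_{X_n}\otimes L$, and hence each summand $\Omega^p\otimes L$.

Suppose $E=0$. By Lemma 2(2), it suffices that $\Omega^j_S\otimes L$ be acyclic for every stratum $S$. This follows from (2), the Künneth formula and the case just proved.

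Suppose $N$ ample. By the two parts of Lemma 2, it suffices to treat $\Omega^j_{S,B_S}\otimes L$. By (5), it is enough to treat $G_\tau\otimes L$. Its white factors are as above. Its black factors are the $K_{X_v}+N_v$, which are acyclic by Kodaira's theorem. ∎

**Remark.** One cannot allow both $E\ne0$ and an arbitrary nef $N$. For $n\geq 4$, $p=0$, $E=B$ and $N=0$, the sheaf is $K$, and $H^{n-3}(X_n,K)\neq0$.

## 4. Results for all ample line bundles

### 4.1. Bott vanishing

**Proof of Theorem 2.** An ample line bundle $L$ has degree at least $1$ on every F-curve. By (4), the bundle $N=L-\kappa$ has nonnegative degree on every F-curve. Under $(F_n)$ it is nef, and Theorem 1 applies. Finally, $(F_n)$ was proved for $n\le7$ by Keel and McKernan [KM], and for $n=8$ in the preprint [FM] of Fedorchuk and Mellit. ∎

**Remark.** Gibney [Gi] proved $(F_n)$ for $\mathfrak S_n$-invariant classes when $n\le24$. Since $\kappa$ is invariant, the same argument gives $H^q(X_n,\Omega^p\otimes L)=0$ for all $q>0$, all $n\le 24$ and all invariant ample $L$.

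### 4.2. Logarithmic vanishing and Fulton's conjecture

**Theorem 3.** *Let $\mathcal A_n$ be the set of ample line bundles on $X_n$ of degree at least $2$ on every F-curve. For each $m\geq 4$, the following are equivalent.*

1. *$(F_n)$ holds for all $n\le m$.*
2. *For all $n\le m$, all $L\in\mathcal A_n$, all $p$ and all reduced $0\le E\le D\le B$, the sheaf $\Omega^p(\log D)(-E)\otimes L$ is acyclic.*
3. *For all $n\le m$ and all $L\in\mathcal A_n$, one has $H^1(X_n,L-B)=0$.*

**Proof.** Assume the first statement. For $L\in\mathcal A_n$, the class $L-\kappa$ is positive on all F-curves, hence ample. Theorem 1 gives the second statement, of which the third is a special case.

For the converse, suppose that $(F_n)$ fails, with $n$ minimal, and put $X=X_n$. I will construct $L\in\mathcal A_n$ with $H^1(X,L-B)\ne0$.

Let $\mathcal F$ be the open cone of real divisor classes that are positive on all F-curves. Each component of $B$ is a product $X_a\times X_b$ with $a,b<n$. By minimality of $n$, every class in $\mathcal F$ is ample on each component of $B$.

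*Choice of a nef class.* The segment from $\kappa$ to a counterexample to $(F_n)$ meets the boundary of the nef cone inside $\mathcal F$. On the boundary of a closed convex set with nonempty interior, the points with a unique supporting hyperplane are dense. So we may choose a real nef class $N\in\mathcal F$ that is not ample and at which the nef cone has a unique supporting hyperplane.

By the Nakai criterion for real classes, due to Campana and Peternell [La, 2.3.18], there is an integral subvariety $V\subseteq X$ of dimension $k\ge1$ with $N^k\cdot V=0$. It is not contained in $B$. Consider the curve class
$$\gamma=N^{k-1}\cdot V .$$
It is nonnegative on nef classes and on each $D_I$, and $\gamma\cdot N=0$.

By (3), there is an effective ample divisor $A$ with support $B$. The cycle $A\cdot V$ is nonzero, effective and contained in $B$, so $\gamma\cdot A>0$. In particular $\gamma\neq 0$, and $\gamma^\perp$ is the supporting hyperplane at $N$.

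Some $D_I$ has $\gamma\cdot D_I>0$. Apply (1) to two indices in $I$ and two outside it. The three resulting sums have no component in common, so at least three components of $B$ are positive on $\gamma$. Let $Z$ be one on which $\gamma$ takes its least positive value. Then
$$0<\gamma\cdot Z\le\tfrac13\,\gamma\cdot B . \tag{7}$$

The class $N+sZ$ is ample for some $s>0$. Otherwise a hyperplane would separate the ray $N+\mathbb R_{\geq 0}Z$ from the ample cone. It would support the nef cone at $N$, so it would be $\gamma^\perp$, contrary to $\gamma\cdot Z>0$.

*The line bundles.* By Dirichlet's approximation theorem, there are integers $t\to\infty$ and line bundles $L_t$ with
$$L_t\equiv tN+Z+\eta_t,\qquad\eta_t\to0 .$$
For large $t$, this is the sum of the ample class $s^{-1}N+Z+\eta_t$ and the nef class $(t-s^{-1})N$. Its degrees on F-curves tend to infinity. So $L_t\in\mathcal A_n$ for large $t$. Put $M_t=L_t-B$.

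*The Euler characteristic on $V$.* Let $\rho:V'\to V$ be a resolution. The sheaf $\rho_*\mathcal O_{V'}/\mathcal O_V$ has support of dimension at most $k-1$. The sheaves $R^i\rho_*\mathcal O_{V'}$ with $i>0$ have support of dimension at most $k-2$. Since $N$ is nef, asymptotic Riemann–Roch gives
$$\chi(V,M_t)\le\chi(V',\rho^*M_t)+o(t^{k-1}).$$
As $N^k\cdot V=0$, Riemann–Roch on $V'$ gives
$$\chi(V',\rho^*M_t)=\frac{t^{k-1}}{(k-1)!}\Big(\gamma\cdot(Z-B)-\tfrac12(\rho^*N)^{k-1}\cdot K_{V'}\Big)+o(t^{k-1}).$$

Among the coordinates of the torus containing $X\setminus B$, choose $x_1,\dots,x_k$ algebraically independent on $V$. The form $d\log x_1\wedge\dots\wedge d\log x_k$ on $V'$ is nonzero, is regular outside $\rho^{-1}(B)$, and has at most simple poles. So $K_{V'}+\rho^*B$ is effective, and
$$(\rho^*N)^{k-1}\cdot K_{V'}\ge-\gamma\cdot B .$$
The expression in brackets is therefore at most $\gamma\cdot Z-\frac12\gamma\cdot B$, which is negative by (7). Thus
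$$\chi(V,M_t)<0\quad\text{for large }t. \tag{8}$$

*Cohomology in degree at least two.* Let $\mathcal G$ be $\mathcal O_V$ or the ideal sheaf $\mathcal I_V$. In both cases the sequence
$$0\to\mathcal G(-A)\to\mathcal G\to\mathcal G|_A\to0$$
is exact. By Fujita's vanishing theorem [La, 1.4.35], there is an integer $c$ such that $\mathcal G(cA)|_A\otimes P$ is acyclic for every nef line bundle $P$ on $A$.

For large $t$, the class $M_t-cA$ lies in $\mathcal F$, so it is nef on $A$. Hence $\mathcal G\otimes M_t(jA)|_A$ is acyclic for all $j\ge0$. It follows that, for $i\ge2$,
$$H^i(X,\mathcal G\otimes M_t)\simeq H^i(X,\mathcal G\otimes M_t(jA))\quad\text{for all } j\geq 0 .$$
The right-hand side vanishes for large $j$ by Serre's theorem.

Taking $\mathcal G=\mathcal O_V$, we deduce from (8) that $H^1(V,M_t)\ne0$. Taking $\mathcal G=\mathcal I_V$, we see that $H^1(X,M_t)$ surjects onto this group. So $H^1(X,L_t-B)\neq0$, and the third statement fails. ∎

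This argument uses the twist by $-B$ in an essential way. I do not know whether ordinary Bott vanishing on all the $X_n$ already implies Fulton's conjecture.
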